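\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\dtv}{d_{\rm TV}}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the total variation estimates\\ in the Breuer-Major theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the estimates of Nualart and Zhou for the total
variation distance in the Breuer-Major theorem. For functions of Hermite rank
two, their five bounds follow from one computation, which gives the best of the
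five rates under the weakest of the five hypotheses: two derivatives in $L^4$
suffice, in place of six in $L^8$. The tools are Stein's equation and the
Gaussian Poincar\'e inequality. The same method proves their estimates for all
other Hermite ranks. An application to power variations of the fractional
Brownian motion is included.
\end{abstract}

%============================================
\section{Introduction}
%============================================

Let $X=\{X_j,\ j\in\Z\}$ be a stationary Gaussian sequence with $N(0,1)$
marginals and covariance $\rho(k)=\EE(X_0X_k)$. Write $\gamma$ for the standard
Gaussian measure, $Z$ for a random variable with law $\gamma$, and $H_m$ for the
monic Hermite polynomials. A function $g\in L^2(\R,\gamma)$ is of
{\it Hermite rank} $d\ge1$ when $g=\sum_{m\ge d}c_mH_m$ with $c_d\neq0$. We
study the sums
\[
Y_n=\frac1{\sqrt n}\sum_{j=1}^n g(X_j),\qquad \sigma_n^2=\EE(Y_n^2),
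\]
under the condition
\begin{equation}\label{h1}
\sum_{k\in\Z}|\rho(k)|^d<\infty .
\end{equation}
Their limit in law was found in \cite{bm}.

\begin{theorem}[Breuer-Major theorem]\label{thm.bm}
If $g$ has Hermite rank $d$ and \eqref{h1} holds, then $\sigma_n^2$ tends to
$\sigma^2=\sum_{m\ge d}m!\,c_m^2\sum_{k\in\Z}\rho(k)^m<\infty$, and $Y_n$
converges in law to $N(0,\sigma^2)$.
\end{theorem}

We are interested in the total variation distance between $Y_n/\sigma_n$ and
$Z$. As in \cite[Section 4]{nz}, we assume throughout that $\sigma>0$. This is
automatic when $d$ is even, since then $\sigma_n^2\ge d!\,c_d^2$. Put
\[
R_p=R_p(n)=\sum_{|k|\le n}|\rho(k)|^p ,
\]
and let $\D^{k,p}=\D^{k,p}(\R,\gamma)$ be the space of functions whose weak
derivatives of orders $0,\dots,k$ belong to $L^p(\R,\gamma)$. The letter $C$
stands for constants that do not depend on $n$.

For Hermite polynomials, rates of convergence were obtained by the
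Malliavin-Stein method of Nourdin and Peccati \cite{np-ptrf,np-book}, and optimal
rates in \cite{bbnp,np-15}. Nualart and Zhou \cite{nz} treated general smooth
functions. Their central result is the following.

\begin{theorem}[{\cite[Theorem 4.3]{nz}}]\label{thm.nz}
Let $g$ have Hermite rank $2$ and assume \eqref{h1}. Then
\[
\dtv(Y_n/\sigma_n,Z)\le Cn^{-1/2}\times
\begin{cases}
R_1^{3/2} & \text{if } g\in\D^{2,4},\\
R_1 & \text{if } g\in\D^{3,4},\\
R_1^{1/2}+R_{4/3}^{3/2} & \text{if } g\in\D^{4,4},\\
R_1^{1/2}+R_{3/2}^{2} & \text{if } g\in\D^{5,6},\\
R_{3/2}^{2} & \text{if } g\in\D^{6,8}.
\end{cases}
\]
\end{theorem}

The last rate cannot be improved in general, as the case $g=H_2$ shows
\cite{bbnp,np-15}. The proof in \cite{nz} expands several moments into sums over
as many as eight indices, integrates by parts repeatedly, and estimates the
resulting terms case by case with the Brascamp-Lieb inequality.

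Later work has concentrated on the regularity of $g$. By means of Gebelein's
inequality, Nourdin, Peccati and Yang \cite{npy} obtained the first rate of
Theorem \ref{thm.nz}, and the rate $n^{-1/2}$ for $d=1$, when $g\in\D^{1,4}$.
Nourdin, Nualart and Peccati \cite{nnp} obtained the third rate under the same
hypothesis. The only other proof of the optimal rate that we know for
non-polynomial $g$ is due to Kuzgun and Nualart \cite{kn}. It combines the
third-order Stein bound of \cite{nz} with chaos expansions, and it assumes
$\sum_m|c_m|H_m\in\D^{3,8}$. The paper \cite{kn} also recovers the bound of
\cite{nz} for $d\ge3$ when $\sum_m|c_m|H_m\in\D^{1,4}$.

The aim of this note is to prove the three main theorems of \cite{nz} by an
elementary argument. Under \eqref{h1}, we show the following.
\begin{itemize}
\item[(i)] If $d=1$ and $g\in\D^{2,4}$, then (Theorem \ref{main.d1})
\[
\dtv(Y_n/\sigma_n,Z)\le Cn^{-1/2}.
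\]
\item[(ii)] If $d=2$ and $g\in\D^{2,4}$, then (Theorem \ref{main.d2})
\[
\dtv(Y_n/\sigma_n,Z)\le Cn^{-1/2}R_{3/2}^2.
\]
\item[(iii)] If $d\ge3$ and $g\in\D^{d,4}$, then (Theorem \ref{main.d3})
\[
\dtv(Y_n/\sigma_n,Z)\le Cn^{-1/2}\big(R_{d-1}R_2^{1/2}+R_1^{1/2}\big).
\]
\end{itemize}
Statement (i) is \cite[Theorem 4.2]{nz}, and (ii) contains all five cases of
Theorem \ref{thm.nz}. Statement (iii) contains \cite[Theorem 4.5]{nz}, where $g$
is required to lie in $\D^{3d-2,4}$ and the last term carries an additional
factor $R_2^{1/2}\ge1$. We do not recover the results of \cite{kn,nnp,npy} for
functions with a single derivative.

The simplification comes from one observation. For $d\le2$, both error terms in
the second-order Stein bound can be written in terms of weighted sums
$\sum_i\rho(i-j)\phi(X_i)$, where $\phi$ has Hermite rank $d-1$. We keep these
sums intact and use only their $L^4$ norms. For $d=2$, one application of the
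Poincar\'e inequality bounds the square of such a norm by $CR_{3/2}^2$, and this
is already the optimal rate. No third-order Stein bound is needed, and neither
are the inequalities of Brascamp-Lieb and Meyer or the product formula for
multiple integrals.

The individual ingredients are known. The shift operator and Proposition
\ref{prop.stein} are taken from \cite{nz}, and the idea of solving Stein's
equation twice comes from \cite{np-15}. The $L^4$ Poincar\'e inequality can be
found in \cite{npr}. Lemma \ref{lem.sums} is a weighted version of the moment
estimate of Nourdin and Nualart \cite{nn}, who derive it from Meyer's
inequalities. Iterating the Poincar\'e inequality, as we do for $d\ge3$, is a
classical device (see \cite{hp}). We prove all these ingredients in the form in
which they are used.

Section 2 collects the preliminaries, and Section 3 gives the two Stein bounds.
The main results are proved in Section 4 and applied to the fractional Brownian
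motion in Section 5. The Appendix contains the routine approximation of $g$ by
polynomials.

%============================================
\section{Preliminaries}
%============================================

We work with polynomials in finitely many Gaussian variables. The standard facts
quoted in Sections 2.1 and 2.2 can be found in \cite{np-book}.

\subsection{Gaussian analysis}

Fix $n$ and write $\rho_{ij}=\rho(i-j)$. The indices $i,j,k,l$ run over
$\{1,\dots,n\}$ unless otherwise stated, so that $\sum_i|\rho_{ij}|^p\le R_p$ for
every $j$. Choose unit vectors $e_1,\dots,e_n\in\R^n$ with
$\langle e_i,e_j\rangle=\rho_{ij}$. We may assume that
$X_j=\langle\xi,e_j\rangle$, where $\xi$ is a standard Gaussian vector in $\R^n$.
Let $D$ be the gradient with respect to $\xi$, so that
$D\phi(X_j)=\phi'(X_j)e_j$. We write $|\cdot|$ for the Euclidean norm of a vector
or tensor, and $\|\cdot\|_p$ for the norm in $L^p(\Omega)$ or $L^p(\R,\gamma)$.

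Call a $C^1$ function $G$ of $\xi$ {\it admissible} if $G$ and $DG$ grow at most
polynomially. For such $G$ we have the integration by parts formula and the
Poincar\'e inequality
\begin{equation}\label{poincare}
\EE(X_jG)=\EE\langle DG,e_j\rangle,\qquad \|G-\EE G\|_2\le\|DG\|_2 .
\end{equation}
The inequality extends to tensor-valued $G$ by summing over the coordinates.

Let $\PP_q$ be the space of finite linear combinations of the $H_m$, $m\ge q$.
Since $H_m'=mH_{m-1}$, differentiation maps $\PP_{q+1}$ into $\PP_q$. The
expectation $\EE(H_m(X_i)H_{m'}(X_j))$ equals $m!\rho_{ij}^m$ if $m=m'$ and
vanishes otherwise. Hence the elements of $\PP_1$ are centered and, by the
Cauchy-Schwarz inequality,
\begin{equation}\label{cov}
|\EE(\phi(X_i)\psi(X_j))|\le|\rho_{ij}|^q\,\|\phi\|_2\|\psi\|_2,
\qquad \phi\in\PP_q,\ \psi\in\PP_0 .
\end{equation}
Here and below $0^0=1$.

\subsection{The shift operator}

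The shift of $g=\sum_m c_mH_m\in\PP_1$ is $g_1=\sum_m c_mH_{m-1}$.

\begin{lemma}\label{lem.shift}
For $g\in\PP_1$, admissible $G$ and $r\ge0$,
\[
\EE(g(X_j)G)=\EE\big(g_1(X_j)\langle DG,e_j\rangle\big)
\qquad\text{and}\qquad \|g_1^{(r)}\|_4\le\|g^{(r+1)}\|_4 .
\]
\end{lemma}

\begin{proof}
The recursion $H_m=xH_{m-1}-H_{m-1}'$ gives $g=xg_1-g_1'$. The identity follows
on integrating by parts in $\EE(X_j\,g_1(X_j)G)$. Next, Mehler's formula
$\EE H_m(tx+\sqrt{1-t^2}Z)=t^mH_m(x)$ gives
\[
g_1(x)=\int_0^1\EE\, g'\big(tx+\sqrt{1-t^2}Z\big)\,dt .
\]
Differentiate $r$ times and apply Jensen's inequality, noting that
$tx+\sqrt{1-t^2}Z$ has law $\gamma$ when $x$ is independent of $Z$ and has law
$\gamma$.
\end{proof}

\subsection{Fourth moments of weighted sums}

\begin{lemma}\label{lem.sums}
Let $\phi\in\PP_q$ with $q\ge1$, let $t_1,\dots,t_n\in\R$, and set
$S=\sum_it_i\phi(X_i)$. Then, for $0\le r\le q$,
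\[
\|D^rS\|_4^2\le5^{q-r}\,\|\phi^{(q)}\|_4^2\sum_{i,k}|t_it_k|\,|\rho_{ik}|^q .
\]
\end{lemma}

\begin{proof}
Let $G$ be a centered tensor-valued polynomial in $\xi$, and put $x=\|G\|_4^2$
and $y=\|DG\|_4^2$. Applying the Poincar\'e inequality to $|G|^2$ and to $G$, we
get
\[
x^2=\Var(|G|^2)+(\EE|G|^2)^2\le4\,\EE(|G|^2|DG|^2)+(\EE|DG|^2)^2\le4xy+y^2,
\]
and therefore $x\le5y$. Now $D^rS=\sum_it_i\phi^{(r)}(X_i)e_i^{\otimes r}$ is
centered for $r<q$. Thus $\|D^rS\|_4^2\le5^{q-r}\|D^qS\|_4^2$, and
\[
\|D^qS\|_4^2=\Big\|\sum_{i,k}t_it_k\,\rho_{ik}^q\,
\phi^{(q)}(X_i)\phi^{(q)}(X_k)\Big\|_2
\le\|\phi^{(q)}\|_4^2\sum_{i,k}|t_it_k|\,|\rho_{ik}|^q .\qedhere
\]
\end{proof}

\subsection{Stein's method}

For every bounded continuous $h:\R\to\R$, Stein's equation
\begin{equation}\label{stein}
f'(x)-xf(x)=h(x)-\EE h(Z)
\end{equation}
has a $C^1$ solution $f_h$ such that (see \cite[Lemma 2.4]{cgs})
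\begin{equation}\label{stein.bd}
\|f_h\|_\infty\le\sqrt{\pi/2}\,\|h-\EE h(Z)\|_\infty,\qquad
\|f_h'\|_\infty\le2\,\|h-\EE h(Z)\|_\infty .
\end{equation}
By the regularity of Borel measures, the distance
$\dtv(F,Z)=\sup_E|P(F\in E)-P(Z\in E)|$, where $E$ ranges over the Borel sets,
satisfies
\begin{equation}\label{tv}
\dtv(F,Z)=\sup\big\{|\EE h(F)-\EE h(Z)|:\ h:\R\to[0,1]\text{ continuous}\big\}.
\end{equation}

%============================================
\section{Basic estimates for the total variation distance}
%============================================

Let $F$ and $u$ be polynomials in $\xi$ with values in $\R$ and $\R^n$,
respectively, and write $D_uG=\langle DG,u\rangle$. We say that $F=\delta(u)$ if
$\EE(FG)=\EE(D_uG)$ for all admissible $G$. The following bounds correspond to
Propositions 3.1 and 3.3 of \cite{nz}.

\begin{prop}\label{prop.stein}
Suppose that $F=\delta(u)$ and $\EE(F^2)=1$, and let $\Gamma=D_uF$. Then
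\begin{align}
\dtv(F,Z)&\le2\sqrt{\Var(\Gamma)},\label{first}\\
\dtv(F,Z)&\le8\Var(\Gamma)+\sqrt{8\pi}\,\EE|D_u\Gamma| .\label{second}
\end{align}
\end{prop}

\begin{proof}
Note that $\EE\Gamma=\EE(F^2)=1$. Let $h$ be bounded and continuous, and let $W$
be a polynomial in $\xi$. Equation \eqref{stein} and the duality with
$G=f_h(F)W$ give
\begin{equation}\label{identity}
\EE\big[(h(F)-\EE h(Z))W\big]
=\EE\big[f_h'(F)(1-\Gamma)W\big]-\EE\big[f_h(F)D_uW\big].
\end{equation}
Take $0\le h\le1$ and $W=1$. With $\varphi=f_h'$, which is continuous and bounded
by $2$, we obtain
\[
\EE h(F)-\EE h(Z)=\EE\big[\varphi(F)(1-\Gamma)\big],
\]
and \eqref{first} follows from \eqref{tv}. As $1-\Gamma$ is centered, we may
replace $\varphi(F)$ by $\varphi(F)-\EE\varphi(Z)$. Then \eqref{identity}, applied
to $\varphi$ and $W=1-\Gamma$, yields
\[
\EE h(F)-\EE h(Z)=\EE\big[f_\varphi'(F)(1-\Gamma)^2\big]
+\EE\big[f_\varphi(F)D_u\Gamma\big].
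\]
By \eqref{stein.bd}, $\|f_\varphi'\|_\infty\le8$ and
$\|f_\varphi\|_\infty\le\sqrt{8\pi}$. This proves \eqref{second}.
\end{proof}

%============================================
\section{Main results}
%============================================

In each theorem below, $g$ belongs to $\D^{\kappa,4}$ with $\kappa=\max(d,2)$. We
first normalize $g$. The finitely many $n$ with $0<\sigma_n<\sigma/2$ can be
absorbed into the constant, because $\dtv\le1\le R_p$. For the remaining $n$, the
functions $g/\sigma_n$ are bounded in $\D^{\kappa,4}$. By the approximation in
Lemma \ref{lem.approx}, it is therefore enough to estimate $\dtv(F,Z)$ when
\[
F=\frac1{\sqrt n}\sum_jg(X_j),\qquad g\in\PP_d,\qquad\EE(F^2)=1,\qquad
\max_{r\le\kappa}\|g^{(r)}\|_4\le K,
\]
with constants $C$ that depend only on $d$, $K$ and the sum in \eqref{h1}. All
the proofs of this section take place in this setting.

Put $a=g'$ and $b=g_1$. By Lemma \ref{lem.shift},
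\begin{equation}\label{ab}
a,b\in\PP_{d-1},\qquad \|a^{(r)}\|_4\le K,\quad\|b^{(r)}\|_4\le K
\qquad(0\le r\le\kappa-1),
\end{equation}
and $F=\delta(u)$ with $u=n^{-1/2}\sum_jb(X_j)e_j$. Hence
\[
\Gamma=D_uF=\frac1n\sum_{i,j}\rho_{ij}\,a(X_i)b(X_j).
\]
Define the weighted sums
\[
A_j=\sum_i\rho_{ij}\,a(X_i),\qquad B_j=\sum_i\rho_{ij}\,b(X_i),
\]
and let $M$ be the largest of the norms $\|A_j\|_4$ and $\|B_j\|_4$,
$1\le j\le n$.

\begin{lemma}\label{lem.key}
We have $\dtv(F,Z)\le CM^2\big(n^{-1}R_1+n^{-1/2}\big)$.
\end{lemma}

\begin{proof}
Differentiating $\Gamma$ and collecting the coefficient of each $e_j$ gives
\[
D\Gamma=\frac1n\sum_jW_je_j,\qquad W_j=a'(X_j)B_j+b'(X_j)A_j .
\]
By H\"older's inequality and \eqref{ab}, $\|W_j\|_2\le2KM$. The Poincar\'e
inequality then gives
\[
\Var(\Gamma)\le\frac1{n^2}\sum_{j,l}\rho_{jl}\,\EE(W_jW_l)\le4K^2M^2n^{-1}R_1 .
\]
Moreover $\langle e_j,u\rangle=n^{-1/2}B_j$, so
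\[
\EE|D_u\Gamma|=n^{-3/2}\,\EE\Big|\sum_jW_jB_j\Big|\le2KM^2n^{-1/2}.
\]
Insert these two estimates in \eqref{second}.
\end{proof}

\subsection{Case $d=1$}

\begin{theorem}\label{main.d1}
If $g\in\D^{2,4}$ has Hermite rank $1$ and \eqref{h1} holds, then
\[
\dtv(Y_n/\sigma_n,Z)\le Cn^{-1/2}.
\]
\end{theorem}

\begin{proof}
Here $R_1\le C$, and $M\le KR_1$ by the triangle inequality. Apply Lemma
\ref{lem.key}.
\end{proof}

\subsection{Case $d=2$}

\begin{theorem}\label{main.d2}
If $g\in\D^{2,4}$ has Hermite rank $2$ and \eqref{h1} holds, then
\[
\dtv(Y_n/\sigma_n,Z)\le Cn^{-1/2}\Big(\sum_{|k|\le n}|\rho(k)|^{3/2}\Big)^2 .
\]
\end{theorem}

\begin{proof}
Since $a,b\in\PP_1$, Lemma \ref{lem.sums} with $q=1$ and $r=0$ gives
\[
M^2\le5K^2\max_j\sum_{i,k}|\rho_{ij}\rho_{kj}\rho_{ik}|\le5K^2R_{3/2}^2 .
\]
The last step is the arithmetic-geometric mean inequality
$3xyz\le(xy)^{3/2}+(yz)^{3/2}+(zx)^{3/2}$: each of the three resulting sums over
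$i,k$ is at most $R_{3/2}^2$. Also $R_1\le\sqrt{(2n+1)R_2}\le C\sqrt n$. Apply
Lemma \ref{lem.key}.
\end{proof}

\begin{remark}\rm
Theorem \ref{thm.nz} follows. Its five spaces are contained in $\D^{2,4}$, and
each of its five rates is at least a constant multiple of $n^{-1/2}R_{3/2}^2$.
Indeed, $R_2\le C$ and $R_1\le R_1^{3/2}$, while H\"older's inequality gives
\[
R_{3/2}^2\le R_1R_2\qquad\text{and}\qquad R_{3/2}^2\le R_{4/3}^{3/2}R_2^{1/2}.
\]
\end{remark}

\subsection{Case $d\ge3$}

\begin{theorem}\label{main.d3}
If $g\in\D^{d,4}$ has Hermite rank $d\ge3$ and \eqref{h1} holds, then
\[
\dtv(Y_n/\sigma_n,Z)\le Cn^{-1/2}\big(R_{d-1}R_2^{1/2}+R_1^{1/2}\big).
\]
\end{theorem}

\begin{proof}
Set $q=d-1$. By \eqref{first}, it suffices to show that
\begin{equation}\label{goal}
\Var(n\Gamma)\le Cn\,(R_q^2R_2+R_1).
\end{equation}
For $0\le r,s\le q$, consider the tensors
\[
V_{r,s}=\sum_{i,j}\rho_{ij}\,a^{(r)}(X_i)\,b^{(s)}(X_j)\,
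e_i^{\otimes r}\otimes e_j^{\otimes s},
\]
so that $V_{0,0}=n\Gamma$. For $r,s<q$, the gradient $DV_{r,s}$ is the sum of
$V_{r+1,s}$ and $V_{r,s+1}$, each up to a permutation of the tensor factors. By
the Poincar\'e inequality,
\[
\|V_{r,s}-\EE V_{r,s}\|_2\le\|V_{r+1,s}\|_2+\|V_{r,s+1}\|_2 .
\]
Starting at $(0,0)$ and iterating until one of the indices reaches $q$, we obtain
\begin{equation}\label{iterate}
\Var(n\Gamma)\le C\sum_{0\le r<q}\big(\|V_{r,q}\|_2^2+\|V_{q,r}\|_2^2\big)
+C\sum_{\substack{0\le r,s<q\\(r,s)\neq(0,0)}}|\EE V_{r,s}|^2 .
\end{equation}
We shall only use \eqref{ab}, which is symmetric in $a$ and $b$. It is thus
enough to estimate $V_{r,q}$, and $\EE V_{r,s}$ for $r\le s$.

\medskip\noindent{\it Step 1: The terms $V_{r,q}$.}
Lemma \ref{lem.sums} and the inequality
$2|\rho_{ij}\rho_{kj}|\le\rho_{ij}^2+\rho_{kj}^2$ give
\[
\|D^rA_j\|_4^2\le C\sum_{i,k}|\rho_{ij}\rho_{kj}|\,|\rho_{ik}|^q\le CR_2R_q .
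\]
Since $V_{r,q}=\sum_jb^{(q)}(X_j)\,D^rA_j\otimes e_j^{\otimes q}$, H\"older's
inequality yields
\[
\|V_{r,q}\|_2^2\le K^2\sum_{j,l}|\rho_{jl}|^q\,\|D^rA_j\|_4\|D^rA_l\|_4
\le CnR_q^2R_2 .
\]

\medskip\noindent{\it Step 2: The expectations.}
Let $0\le r\le s<q$ and $s\ge1$. Since $a^{(r)}\in\PP_{q-r}$, inequality
\eqref{cov} gives
$|\rho_{ij}\,\EE(a^{(r)}(X_i)b^{(s)}(X_j))|\le K^2|\rho_{ij}|^{d-r}$. Therefore
\begin{equation}\label{cycle}
|\EE V_{r,s}|^2\le K^4\sum_{i,j,k,l}
|\rho_{ij}|^{d-r}\,|\rho_{ik}|^r\,|\rho_{jl}|^s\,|\rho_{kl}|^{d-r}.
\end{equation}
If $r=0$, summing first over $i$ and $k$ bounds the sum by
$nR_d^2R_1\le CnR_1$.

If $r\ge1$, let $\theta(m)=|\rho(m)|{\bf 1}_{\{|m|\le n\}}$ for $m\in\Z$. Since
$|\rho|\le1$ and $s\ge r$, each of the sums
\[
\sum_i|\rho_{ij}|^{d-r}|\rho_{ik}|^r\qquad\text{and}\qquad
\sum_l|\rho_{jl}|^s|\rho_{kl}|^{d-r}
\]
is at most $(\theta^{d-r}*\theta^r)(j-k)$. This in turn is at most
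$2(\theta^q*\theta)(j-k)$, because
$x^{d-r}y^r\le xy\max(x,y)^{d-2}\le x^qy+xy^q$ for $x,y\ge0$. By Young's
convolution inequality, the sum in \eqref{cycle} is then at most
\[
4n\,\|\theta^q*\theta\|_{\ell^2}^2
\le4n\,\|\theta^q\|_{\ell^1}^2\|\theta\|_{\ell^2}^2=4nR_q^2R_2 .
\]
Substituting the bounds of Steps 1 and 2 in \eqref{iterate} proves \eqref{goal}.
\end{proof}

%============================================
\section{Application to fractional Brownian motion}
%============================================

Let $B^H$ be a fractional Brownian motion with Hurst parameter $H\in(0,3/4)$. Its
increments $X_j=B^H_{j+1}-B^H_j$ form a stationary sequence with unit variance
and $|\rho(k)|\le C(1+|k|)^{2H-2}$, so \eqref{h1} holds with $d=2$. For $p>7/4$,
the function $g(x)=|x|^p-\EE|Z|^p$ belongs to $\D^{2,4}$. Its Hermite rank is
$2$, since it is even and centered and $2c_2=\EE g''(Z)>0$. By self-similarity,
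the normalized power variation
\[
S_n=\sqrt n\,\Big(n^{pH-1}\sum_{j=0}^{n-1}
\big|B^H_{(j+1)/n}-B^H_{j/n}\big|^p-\EE|Z|^p\Big)
\]
has the same law as $Y_n$. Theorem \ref{main.d2} therefore gives, for all $p>7/4$
and $n\ge2$,
\[
\dtv(S_n/\sigma_n,Z)\le
\begin{cases}
Cn^{-1/2} & \text{if } H\in(0,\frac23),\\
Cn^{-1/2}(\log n)^2 & \text{if } H=\frac23,\\
Cn^{6H-9/2} & \text{if } H\in(\frac23,\frac34).
\end{cases}
\]
These are the rates known for the quadratic variation \cite{bbnp,np-15}. For
comparison, the rate given in \cite[Section 5.1]{nz} for $p=3$ and
$H\in(\frac12,\frac34)$ is $n^{2H-3/2}$.

%============================================
\section{Appendix}
%============================================

\begin{lemma}\label{lem.approx}
Let $g\in\D^{\kappa,4}$ have Hermite rank $d$, and fix $n$ with $\sigma_n>0$.
There are polynomials $p_m\in\PP_d$ converging to $g/\sigma_n$ in $\D^{\kappa,4}$
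such that the variables $F_m=n^{-1/2}\sum_jp_m(X_j)$ have unit variance and
\[
\dtv(Y_n/\sigma_n,Z)\le\liminf_{m\to\infty}\dtv(F_m,Z).
\]
\end{lemma}

\begin{proof}
Polynomials are dense in $\D^{\kappa,4}$ (see \cite[Section 1.5]{nualart}), so we
can choose polynomials $p_m$ converging to $g/\sigma_n$. Their Hermite
coefficients of order less than $d$ tend to zero, and deleting these terms we may
assume $p_m\in\PP_d$. Then $F_m\to Y_n/\sigma_n$ in $L^2(\Omega)$. In particular
$\|F_m\|_2\to1$, and dividing $p_m$ by $\|F_m\|_2$ changes neither limit.
Finally, $\EE h(F_m)\to\EE h(Y_n/\sigma_n)$ for every bounded continuous $h$, and
the inequality follows from \eqref{tv}.
\end{proof}

\end{document}
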